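\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spl}{\operatorname{Spl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Home}{\mathcal{H}om}

\title[Counting curves on surfaces without pairs]{Counting curves on surfaces without Joyce--Song pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

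\begin{document}

\begin{abstract}
Gholampour, Sheshmani and Thomas showed that 1-dimensional subschemes of sufficiently positive divisors in a Calabi--Yau 3-fold form a locally complete moduli space of torsion sheaves, and computed its virtual count from the MNOP invariants. We give a short direct proof under the same hypotheses. Cramer's rule places any deformation of the sheaf on a divisor, and Serre duality shows that it is still an ideal sheaf there.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective 3-fold with $K_X\cong\cO_X$ and $H^1(\cO_X)=0$, and let $H$ be an ample divisor on $X$. As a model for the D4-D2-D0 states of string theory \cite{GSY}, Gholampour, Sheshmani and Thomas \cite{GST} count flags
$$
Z\subset D\subset X,\qquad D\in|H|,\quad \dim Z\le1.
$$
The surface $D$ may be reducible or nonreduced, and $Z$ may have isolated or embedded points. Once $[Z]=\beta\in H_2(X,\Z)$ and $\chi(\cO_Z)=n$ are fixed, the flags are the points of a projective scheme, the relative Hilbert scheme
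$$
\Hilb:=\Hilb_{\beta,n}(\cH/|H|)
$$
of the universal divisor $\cH\to|H|$.

Write $\cI_Z\subset\cO_X$ and $I_Z\subset\cO_D$ for the two ideal sheaves of $Z$. We regard $I_Z$ as a torsion sheaf on $X$, omitting the pushforward. Let $I_n(X,\beta)$ be the Hilbert scheme of subschemes $Z\subset X$ with the given invariants. As in \cite[Definition 2.2]{GST}, we call $H$ \emph{sufficiently positive} if
\begin{equation}\label{van}
H^j(X,\cI_Z(H))=0\quad\text{for all }j>0\text{ and all }Z\in I_n(X,\beta).
\end{equation}
Finally, let $\Spl(X)$ be the moduli space of simple sheaves on $X$. It is an algebraic space, locally of finite type, representing the \'etale sheafification of the functor of flat families of simple sheaves \cite[Theorem 7.4]{AK}.

Our purpose is to give a simpler proof of \cite[Theorem 1]{GST}, in the following form.

\begin{theorem}\label{thm:main}
Assume \eqref{van}. Then the sheaves $I_Z$ are simple, and $(Z\subset D)\mapsto I_Z$ defines an open immersion
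$$
\Hilb_{\beta,n}(\cH/|H|)\longrightarrow\Spl(X).
$$
Thus $\Hilb$ is a locally complete moduli space of torsion sheaves on $X$. Their deformation theory gives it a symmetric perfect obstruction theory, and hence a virtual cycle of dimension $0$.
\end{theorem}

A fine moduli space of simple sheaves on $X$ has such an obstruction theory for general reasons, so the content of the theorem is the open immersion. Two things must be shown about a deformation of $I_Z$ as a sheaf on $X$.
\begin{itemize}
\item \emph{It lives on a deformation of $D$.} Away from finitely many points it is locally the cokernel of a square matrix. The determinant annihilates it, and cuts out the required divisor.
\item \emph{It is an ideal sheaf on that divisor, in a unique way.} This is controlled by $\Ext^1_D(I_Z,\cO_D)$ and $\Hom_D(I_Z,\cO_D)$. By \eqref{van} and Serre duality on $D$, these are $0$ and $\CC$.
\end{itemize}
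Both devices are classical. The first is a simple case of the divisor construction of Knudsen and Mumford \cite{KM}. The second is the usual argument for smoothness of an Abel map, as in Altman and Kleiman \cite{AK}.

The proof in \cite{GST} takes a longer route. It identifies $\Hilb$ with a moduli space of Joyce--Song pairs $\cO(-H)\to\cI_Z$, using results on double duals of families of rank 1 sheaves. It then imports the deformation theory of these pairs in the derived category \cite[Theorem 12.20]{JS}, and compares two Atiyah classes. We need none of these steps, and no notion of stability. The later approach of Feyzbakhsh and Thomas \cite{FT} is discussed in Section \ref{sec:stab}.

\medskip
Let $N^H_{\beta,n}$ be the degree of the virtual cycle of Theorem \ref{thm:main}, and let $I_{\beta,n}$ be the degree of the virtual cycle of $I_n(X,\beta)$ \cite{MNOP,Th}. We also recover \cite[Theorem 2]{GST}.

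\begin{theorem}\label{thm:mnop}
Assume \eqref{van}. Then $N^H_{\beta,n}=(-1)^{\mathsf c-1}\,\mathsf c\cdot I_{\beta,n}$, where\footnote{The term $H\cdot\operatorname{td}_2(X)$ is misprinted as $H^2\operatorname{td}_2(X)$ in the arXiv version of \cite{GST}.}
$$
\mathsf c=\chi(\cI_Z(H))=\tfrac16H^3+H\cdot\operatorname{td}_2(X)-H\cdot\beta-n.
$$
\end{theorem}

\begin{example}
Let $X$ be a general quintic, $L\subset X$ a line, and $D$ a smooth hyperplane section containing $L$.
\begin{itemize}
\item For $Z=L$ we have $I_Z=\cO_D(-L)$, and the two groups above are $H^1(\cO_D(L))=0$ and $H^0(\cO_D(L))=\CC$. So the line follows any deformation of $(D,\cO_D(-L))$ in a unique way. Here $\Hilb$ consists of $2875$ copies of $\PP^2$ and $N^H_{\beta,1}=8625$, as in \cite{GST}.
\item Let $Z\subset D$ be a plane quartic residual to $L$. Then \eqref{van} fails, since $H^2(\cI_Z(H))=H^1(\omega_Z)\ne0$. The conclusion of Theorem \ref{thm:main} fails too: $Z$ moves in a pencil on $D$, and the map to the moduli of sheaves contracts this pencil.
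\end{itemize}
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a closed point $Z\subset D$ of $\Hilb$. Put $F=I_Z$ and let $\iota\colon F\to\cO_D$ be the inclusion.

\begin{lemma}\label{lem:serre}
$\Hom_D(F,\cO_D)=\CC\cdot\iota$ and $\Ext^1_D(F,\cO_D)=0$. In particular $F$ is simple.
\end{lemma}

\begin{proof}
The surface $D$ is Cohen--Macaulay with dualizing sheaf $\cO_D(H)$, so Serre duality holds for all coherent sheaves on it \cite[III.7.6, III.7.11]{Ha}. Its equation gives an exact sequence
$$
0\longrightarrow\cO_X\longrightarrow\cI_Z(H)\longrightarrow F(H)\longrightarrow0.
$$
Using \eqref{van} for the middle isomorphism, we get for $j=0,1$
$$
\Ext^j_D(F,\cO_D)\,\cong\,H^{2-j}(F(H))^*\,\cong\,H^{3-j}(\cO_X)^*\,\cong\,H^j(\cO_X).
$$
Composition with $\iota$ embeds $\Hom(F,F)$ in $\Hom_D(F,\cO_D)$, so $F$ is simple.
\end{proof}

Now let $(A,\m)$ be a local Artinian $\CC$-algebra with residue field $\CC$. Let $F_A$ be a coherent sheaf on $X_A=X\times\Spec A$, flat over $A$, with $F_A/\m F_A\cong F$. Tensoring with a composition series of $A$ shows that
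\begin{equation}\label{filt}
\text{an $A$-flat sheaf $G$ has a filtration with $\dim_\CC A$ quotients, each $G/\m G$.}
\end{equation}
The sheaves $F\subset\cO_D$ are \emph{pure}: they have no nonzero subsheaves of dimension $\le1$. By \eqref{filt} their flat deformations over $A$ are pure as well.

\begin{lemma}\label{lem:cramer}
There is an $A$-point $D_A$ of $|H|$, lifting $D$, such that $F_A$ is an $\cO_{D_A}$-module.
\end{lemma}

\begin{proof}
By purity and the Auslander--Buchsbaum formula, $F$ has projective dimension $\le1$ at every point of codimension $\le2$ in $X$. This is an open condition, so it holds on the complement $U$ of a finite set $S$ of closed points. Since $X$ has depth 3 at these points, the local cohomology sequence gives
\begin{equation}\label{hartogs}
H^0(U,\cO(H))=H^0(X,\cO(H)),\qquad H^1(U,\cO)=H^1(X,\cO)=0.
\end{equation}

Locally on $U_A$, choose a surjection $\cO^{\oplus r}\to F_A$. Its kernel is $A$-flat, and modulo $\m$ is locally free of rank $r$. So the kernel is itself locally free of rank $r$, and $F_A$ is locally the cokernel of a square matrix $M$. The functions $\det M$ generate a well-defined ideal sheaf $J\subset\cO_{U_A}$, the zeroth Fitting ideal of $F_A$. By Cramer's rule, $J$ annihilates $F_A|_{U_A}$.

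The image of $J$ in $\cO_U$ is the Fitting ideal of $F|_U$. It agrees with $\cO_U(-D)$ away from $Z$, where $F=\cO_D$. Both ideals are locally principal and $Z$ has codimension $\ge2$, so they agree on all of $U$. Hence $\det M$ is a nonzerodivisor, by \eqref{filt}, and $J$ defines a Cartier divisor in $U_A$ lifting $D\cap U$.

By \eqref{hartogs}, line bundles on $U$ have only trivial deformations. So this divisor is cut out by a section
$$
f_A\,\in\,H^0(U_A,\cO(H))\,=\,H^0(X,\cO(H))\otimes A,
$$
whose reduction modulo $\m$ is an equation of $D$. Let $D_A\subset X_A$ be its zero scheme. The image of $f_A\colon F_A(-H)\to F_A$ is supported on $S$, so it vanishes by purity.
\end{proof}

\begin{prop}\label{prop:lift}
There is exactly one $A$-point $Z_A\subset D_A$ of $\Hilb$ whose ideal sheaf $I_{Z_A}\subset\cO_{D_A}$ is isomorphic to $F_A$ on $X_A$. It lifts $Z\subset D$.
\end{prop}

\begin{proof}
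Take $D_A$ from Lemma \ref{lem:cramer}. Since $F_A$ and $\cO_{D_A}$ are both $A$-flat, the derived restriction of $F_A$ from $D_A$ to $D$ is $F$. Adjunction and Lemma \ref{lem:serre} therefore give
$$
\Hom_{D_A}(F_A,\cO_D)=\CC\cdot\iota,\qquad\Ext^1_{D_A}(F_A,\cO_D)=0.
$$
Filtering $\m\cO_{D_A}\subset\cO_{D_A}$ by copies of $\cO_D$ as in \eqref{filt}, we deduce
\begin{equation}\label{bounds}
\Ext^1_{D_A}(F_A,\m\cO_{D_A})=0,\qquad
\dim_\CC\Hom_{D_A}(F_A,\cO_{D_A})\le\dim_\CC A.
\end{equation}

By the vanishing in \eqref{bounds}, $\iota$ lifts to a map $\iota_A\colon F_A\to\cO_{D_A}$. Its target is $A$-flat and it is injective modulo $\m$, so it is injective with $A$-flat cokernel \cite[Theorem 22.5]{Ma}. Its image is therefore the ideal of a flat deformation $Z_A\subset D_A$ of $Z$. This proves existence. Moreover the nonzero flat $A$-module $F_A$ is faithful, so $A\cdot\iota_A\cong A$, and the inequality in \eqref{bounds} gives
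\begin{equation}\label{hom}
\Hom_{D_A}(F_A,\cO_{D_A})=A\cdot\iota_A.
\end{equation}

Let $Z'_A\subset D'_A$ be any $A$-point with $I_{Z'_A}\cong F_A$. A local section of $\cO_{D'_A}$ annihilating $I_{Z'_A}$ is supported on $Z'_A$, so it is zero by purity. Thus $D'_A$ is the subscheme defined by the annihilator of $F_A$. The same applies to $D_A$, so $D'_A=D_A$. By \eqref{hom}, the embedding $F_A\cong I_{Z'_A}\subset\cO_{D_A}$ is $a\iota_A$ for some $a\in A$. It is nonzero modulo $\m$, so $a$ is a unit and $Z'_A=Z_A$.
\end{proof}

The universal ideal sheaf $\cF$ on $X\times\Hilb$ is the kernel of a surjection of flat sheaves. So it is flat over $\Hilb$, with fibers $I_Z$. By Lemma \ref{lem:serre} it defines a morphism $\Hilb\to\Spl(X)$.

\begin{cor}\label{cor:open}
This morphism is an open immersion.
\end{cor}

\begin{proof}
Since $\Spec A$ has no nontrivial \'etale covers or line bundles, the $A$-points of $\Spl(X)$ lifting $[F]$ are the isomorphism classes of sheaves $F_A$ as above. By Proposition \ref{prop:lift} they correspond bijectively to the $A$-points of $\Hilb$ lifting $Z\subset D$. So the morphism is \'etale. The case $A=\CC$ of the proposition shows that it is injective on closed points. Hence it is an open immersion.
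\end{proof}

Thus $\Hilb$ is a fine moduli space of simple sheaves, and we can apply the standard construction of \cite[Section 4.4]{HT}. It states that if a projective scheme $P$ is a fine moduli space of simple rank $0$ sheaves on the Calabi--Yau 3-fold $X$, with universal sheaf $\cF$ and projection $\pi\colon X\times P\to P$, then the Atiyah class of $\cF$ induces a perfect obstruction theory
\begin{equation}\label{pot}
E:=\big(\tau^{[1,2]}R\pi_*R\Home(\cF,\cF)\big)[2]\longrightarrow\mathbb L_P.
\end{equation}
For $P=\Hilb$ this is the same arrow as in \cite[Corollary 2.3]{GST}.

\begin{cor}\label{cor:pot}
The arrow \eqref{pot} is a symmetric perfect obstruction theory on $\Hilb$, of virtual dimension $0$.
\end{cor}

\begin{proof}
Only the symmetry is left, and we recall the usual argument (compare \cite[Section 1]{BF2}). Put $K=R\pi_*R\Home(\cF,\cF)[2]$. Relative Serre duality and the symmetric pairing $\operatorname{tr}(ab)$ give an isomorphism $\theta\colon K\to K^\vee[1]$ with $\theta^\vee[1]=\theta$.

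Near a closed point, represent $K$ by a minimal complex of vector bundles $K^{-2}\to K^{-1}\to K^0\to K^1$. By simplicity, $K^{-2}$ is generated by the cocycle $\operatorname{id}_\cF$. So the first differential vanishes, and by self-duality so does the last. Truncation of $K$ to degrees $[-1,0]$ therefore commutes with $(\,\cdot\,)^\vee[1]$, and $\theta$ induces a symmetric isomorphism $E\cong E^\vee[1]$. In particular $E$ has rank $0$.
\end{proof}

The virtual cycle is now given by \cite{BF1}, and Theorem \ref{thm:main} is proved.

\section{Proof of Theorem \ref{thm:mnop}}

This deduction follows \cite[Section 3]{GST}, except that we read off the projective bundle directly from the functor of points. Let $\mathcal Z\subset X\times I_n(X,\beta)$ be the universal subscheme, and write $\pi$ for any projection along $X$. By \eqref{van} and cohomology and base change,
$$
V:=\pi_*\cI_{\mathcal Z}(H)
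$$
is a vector bundle on $I_n(X,\beta)$ whose formation commutes with base change. Its rank is $\chi(\cO_X(H))-\chi(\cO_Z(H))$, which is the number $\mathsf c$ of Theorem \ref{thm:mnop} by Riemann--Roch.

\begin{lemma}\label{lem:bundle}
$\Hilb$ is the bundle $\PP(V)\to I_n(X,\beta)$ of lines in $V$.
\end{lemma}

\begin{proof}
The map $V\to H^0(\cO_X(H))\otimes\cO$ is injective on fibers, so it is the inclusion of a subbundle. A $T$-point of $\Hilb$ consists of a morphism $g\colon T\to I_n(X,\beta)$, with corresponding family $Z_T$, and a line subbundle of $H^0(\cO_X(H))\otimes\cO_T$ whose divisor contains $Z_T$. The containment says exactly that the line subbundle lies in $\pi_*\cI_{Z_T}(H)=g^*V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mnop}]
If $\mathsf c=0$ then $\Hilb$ is empty and both sides vanish. Otherwise we use two properties of Behrend's constructible function $\nu$ \cite[Theorem 4.18 and Proposition 1.5]{Be}. On a projective scheme $P$ with a symmetric obstruction theory, the virtual cycle has degree equal to the weighted Euler characteristic $\chi(P,\nu_P)$. And if $p\colon P\to Q$ is smooth of relative dimension $d$, then $\nu_P=(-1)^dp^*\nu_Q$.

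The first property applies to $\Hilb$ by Theorem \ref{thm:main}, and to $I_n(X,\beta)$ by \cite[Section 1]{BF2}. The second applies to the $\PP^{\mathsf c-1}$-bundle of Lemma \ref{lem:bundle}. Therefore
\[
N^H_{\beta,n}=(-1)^{\mathsf c-1}\chi(\PP^{\mathsf c-1})\,\chi\big(I_n(X,\beta),\nu_{I_n(X,\beta)}\big)=(-1)^{\mathsf c-1}\,\mathsf c\cdot I_{\beta,n}.\qedhere
\]
\end{proof}

\section{Stability and S-duality}\label{sec:stab}

The modularity predictions of S-duality concern counts of all semistable sheaves of a given Chern character. Since $\Hilb$ is proper, Theorem \ref{thm:main} makes it both open and closed in any separated open subspace of $\Spl(X)$ containing it.\footnote{The phrase ``open and closed'' in the introduction of \cite{GST} should be understood in this way. In the stack of all coherent sheaves the locus is open, but it cannot be expected to be closed, since there every extension specializes to a direct sum.} In particular, when all the sheaves $I_Z$ are stable, $\Hilb$ is a union of connected components of the Gieseker moduli space, and $N^H_{\beta,n}$ is their contribution to the count.

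Feyzbakhsh and Thomas \cite{FT} prove more under stronger hypotheses. They assume a Bogomolov--Gieseker inequality on $X$ and take $H$ to be a large multiple of a polarization. By wall crossing they show that the sheaves $I_Z$ are stable and that, allowing for torsion line bundles, there are no other semistable sheaves of that Chern character. Those statements are not part of Theorem \ref{thm:main}, and we do not prove them.

To compare scheme structures, \cite{FT} rebuild the Joyce--Song pair, in families, from a generator of $\Ext^1_X(F,\cO(-H))$. This is the closest precedent for Section \ref{sec:proof}, since that group is isomorphic to the group $\Hom_D(F,\cO_D)$ of Lemma \ref{lem:serre}. The extension produces a family of rank 1 torsion-free sheaves on $X$, which must then be identified with a family of ideal sheaves. Finding the divisor first removes this step, because the image of a map to $\cO_{D_A}$ is already an ideal.

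Finally, Lemma \ref{lem:serre} uses \eqref{van} only for the given $Z$ and for $j=1,2$. So for any ample $H$ the same proof embeds the open subscheme of $\Hilb$ on which $H^1(\cI_Z(H))=H^2(\cI_Z(H))=0$ as an open subspace of $\Spl(X)$.

\begin{thebibliography}{MNOP}

\bibitem[AK]{AK} A.~Altman and S.~Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. \textbf{35} (1980), 50--112.

\bibitem[Be]{Be} K.~Behrend, \emph{Donaldson--Thomas type invariants via microlocal geometry}, Ann. of Math. \textbf{170} (2009), 1307--1338.

\bibitem[BF1]{BF1} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem[BF2]{BF2} K.~Behrend and B.~Fantechi, \emph{Symmetric obstruction theories and Hilbert schemes of points on threefolds}, Algebra Number Theory \textbf{2} (2008), 313--345.

\bibitem[FT]{FT} S.~Feyzbakhsh and R.~P.~Thomas, \emph{Curve counting and S-duality}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023), Art.~15. arXiv:2007.03037.

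\bibitem[GSY]{GSY} D.~Gaiotto, A.~Strominger and X.~Yin, \emph{The M5-brane elliptic genus: modularity and BPS states}, JHEP \textbf{08} (2007), 070.

\bibitem[GST]{GST} A.~Gholampour, A.~Sheshmani and R.~P.~Thomas, \emph{Counting curves on surfaces in Calabi--Yau 3-folds}, Math. Ann. \textbf{360} (2014), 67--78. arXiv:1309.0051.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[HT]{HT} D.~Huybrechts and R.~P.~Thomas, \emph{Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer classes}, Math. Ann. \textbf{346} (2010), 545--569; erratum, \textbf{358} (2014), 561--563. arXiv:0805.3527.

\bibitem[JS]{JS} D.~Joyce and Y.~Song, \emph{A theory of generalized Donaldson--Thomas invariants}, Mem. Amer. Math. Soc. \textbf{217} (2012), no.~1020.

\bibitem[KM]{KM} F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli space of stable curves I: preliminaries on ``det'' and ``Div''}, Math. Scand. \textbf{39} (1976), 19--55.

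\bibitem[Ma]{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[MNOP]{MNOP} D.~Maulik, N.~Nekrasov, A.~Okounkov and R.~Pandharipande, \emph{Gromov--Witten theory and Donaldson--Thomas theory, I}, Compos. Math. \textbf{142} (2006), 1263--1285.

\bibitem[Th]{Th} R.~P.~Thomas, \emph{A holomorphic Casson invariant for Calabi--Yau 3-folds, and bundles on K3 fibrations}, J. Differential Geom. \textbf{54} (2000), 367--438.

\end{thebibliography}

\end{document}
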